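\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{On the deterministic approximation of multicommodity rent-or-buy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multicommodity rent-or-buy problem (MRoB), in which given demands must be routed in a graph whose edges can be rented per unit of flow or bought outright.
Since 2006, the best known approximation ratio has been 5, attained by a random sampling algorithm for which no derandomization was known.
We give a deterministic polynomial-time 4.5-approximation algorithm.
For the ratio, we introduce a way of buying capacity for a sample of the demands, and analyze it by a reduction to the real line.
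For the derandomization, we adapt the witness technique developed for stochastic convex hulls: once the shorter demands have been sampled, our bound on the rent of a demand depends on only two of the longer ones.
\end{abstract}

\section{Introduction}
Economies of scale are a central feature of network design, and MRoB is one of the simplest models of them.
The input is a graph with edge lengths, together with pairs of vertices between which prescribed amounts of flow must be sent.
Per unit of length, an edge can be rented at cost 1 for each unit of flow, or bought at cost $M$ and then used without limit.
The case $M=1$ with integer demands is the Steiner forest problem.

The best algorithms for MRoB follow the \textit{sample-and-augment} scheme of Gupta, Kumar, P\'al, and Roughgarden \cite{gkpr}.
They draw a random sample of the pairs, buy a Steiner forest for it, and rent whatever else is needed.
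In this paper, we address two questions about the scheme.
The first is whether its best known ratio, 5, can be improved.
The second, raised in \cite{gkpr} for the scheme in general, is whether randomization can be removed.
We answer both for MRoB with one algorithm.

The obstacle to derandomization is that the rent of a pair depends on the whole forest, which changes in a complicated way over exponentially many samples.
No efficient way of evaluating its expectation is known.
We replace the rent by an upper bound that has a small witness, and arrange the computation so that only expectations governed by this witness are needed.

\subsection{Related work}
The first constant-factor approximation for MRoB is due to Kumar, Gupta, and Roughgarden \cite{kgr}.
It is deterministic, but its constant is very large, and we know of no later deterministic improvement.
Random sampling brought the ratio down to 12, then to 6.828 \cite{gkpr,bklp}, and finally to 5 in the work of Fleischer, K\"onemann, Leonardi, and Sch\"afer \cite{fkls}, first presented in 2006.
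A paper of December 2026 still lists 5 as the best ratio \cite{zx}.
It is also shown in \cite{fkls} that the sample-and-augment framework, combined with the best Steiner forest algorithms then known, cannot give a ratio below 4.67.
That bound does not apply here, because we buy a different network.

Several other sampling algorithms have been derandomized.
Williamson and van Zuylen \cite{wz} treated single-sink rent-or-buy by combining conditional expectations with a linear program.
Van Zuylen \cite{vz} extended this approach to connected facility location, virtual private network design, single-sink buy-at-bulk, and other problems, partially answering the question of \cite{gkpr}.
These results do not cover MRoB.
With a single sink, the rent of a client is bounded by its distance to the nearest sampled client; with many commodities, this is no longer true.

Our starting point is the work of Xue, Li, and Janardan \cite{xlj} on the expected diameter and width of a stochastic convex hull.
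They replace a statistic of a random set by a proxy determined by a few canonically chosen points, called a witness.
A given witness occurs exactly when its points are present and certain other points are absent, so the expected proxy is a short sum of products.
We apply this idea to the rent of a pair.

We also use established tools.
Moat growing comes from \cite{akr,gw}.
Letting a terminal grow for half the distance to its mate, and charging a moat to its longest-lived terminal, come from \cite{klsz}.
Prolonging the growth in order to control rents comes from \cite{gkpr,bklp}, and Lemma~\ref{lem-route}(1) is in the spirit of their analyses.
The use of the ellipsoid method in Sec.~\ref{sec-alg} is the round-or-cut method of \cite{cflp}.

\subsection{Our results}
\textbf{A bound for every sample.}
For each sample $S$, we construct a purchase $F_S$ and an estimate $g_i(S)$ bounding the distance that pair $i$ must still rent.
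The length of $F_S$ and the estimates of the sampled pairs add up to at most 4.5 times the length of an optimal Steiner forest for $S$ (Theorem~\ref{thm-sample}).
The main new step is to buy \textit{part} of a path whenever a growing moat absorbs one that has stopped.
This bound already gives a randomized 4.5-approximation.
\smallskip

\noindent
\textbf{A deterministic algorithm.}
We obtain a deterministic polynomial-time 4.5-approximation for MRoB (Theorem~\ref{thm-main}).
The main ingredient is the \textit{witness pair}, which determines $g_i(S)$ once the pairs shorter than $i$ have been decided.
We decide the pairs from short to long, using an objective in which every undecided pair contributes zero in expectation.
The algorithm loses nothing against its randomized version.

\subsection{Preliminaries} \label{sec-prelim}
An instance consists of a connected undirected graph $G=(V,E)$ with edge lengths $c_e$, a number $M$, and $k\geq1$ pairs $(s_i,t_i)$ with $s_i\neq t_i$ and demands $d_i$.
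After scaling and contracting edges of length zero, all these numbers are positive integers.
A solution chooses an $s_i$--$t_i$ path for each $i$ and costs $\sum_e c_e\min\{M,f_e\}$, where $f_e$ is the total demand routed through $e$.
The minimum cost is denoted by $\OPT$.

Let $L_i=\dist(s_i,t_i)$, and number the pairs so that $L_1\leq\cdots\leq L_k$.
The $2k$ \textit{terminals} are regarded as distinct even if they share a vertex.
They are ordered from \textit{low} to \textit{high} as $s_1,t_1,\dots,s_k,t_k$, and we write $L_v=L_i$ for $v\in\{s_i,t_i\}$.
A \textit{sample} is a set $S\subseteq\{1,\dots,k\}$.
We write $S_{<i}$ and $S_{>i}$ for its elements below and above $i$, and $\SF(S)$ for the minimum length of an edge set connecting every pair in $S$.

Let $X$ be the metric space obtained by viewing each edge $e$ as a segment of length $c_e$.
A \textit{purchase} is a finite union $F$ of subsegments of edges, and $|F|$ is its total length.
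We define $\dist_F(x,y)$ as the minimum, over all $x$--$y$ paths in $X$, of the length of the path outside $F$.
Allowing partial edges causes no loss.

\begin{lemma} \label{lem-partial}
From a purchase $F$, one can compute a solution of cost at most $M|F|+\sum_i d_i\,\dist_F(s_i,t_i)$.
\end{lemma}
\pf
Let $x_e$ be the fraction of $e$ in $F$.
Route every pair along a shortest path for the lengths $(1-x_e)c_e$, and use $\min\{M,f_e\}\leq x_eM+(1-x_e)f_e$.
\done

We next describe moat growing in a space $Y$, which is either $X$ or the real line.
A \textit{seed} is a point with a \textit{lifetime} in $(0,\infty]$; in $X$, seeds are always at vertices.
A finite set $A$ of seeds defines an increasing family of closed sets $W_A(r)$, $r\geq0$, where $W_A(0)$ consists of the locations of the seeds.
The connected components of $W_A(r)$ are the \textit{moats} at time $r$.
A moat is \textit{active} if it contains a seed of lifetime greater than $r$.
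Active moats expand at unit speed in all directions, and the others stay fixed.
An \textit{event} occurs when a lifetime ends, a moat reaches a vertex, or two moats touch.
Thus, up to and including the next event, $W_A(r+\varepsilon)$ arises from $W_A(r)$ by replacing each active moat with its closed $\varepsilon$-neighborhood.
There are finitely many events, and two properties follow from the definition.

\smallskip\noindent
(M1) Points that share a moat do so at all later times. Hence, if a moat at time $r$ meets a moat at time $r'\geq r$, it is contained in it.

\noindent
(M2) If $z$ is in the moat of a seed $v$ at time $r$, and $r+\varepsilon$ is at most the lifetime of $v$, then every point within distance $\varepsilon$ of $z$ is in the moat of $v$ at time $r+\varepsilon$.
\smallskip

Define $\mu_A(x,y)$ as the first time at which $x$ and $y$ share a moat, when two seeds of infinite lifetime at $x$ and $y$ are added to $A$.
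An \textit{$A$-route} of duration $2m$ is a continuous path made of finitely many pieces, equipped with a clock running from $0$ to $2m$.
Each piece is a \textit{walk}, which moves at speed at most 1 while the clock runs, or a \textit{jump}, which takes no clock time.
A jump at clock $p$ must stay inside one moat of $A$ at time $\min\{p,2m-p\}$.
The next two lemmas are proved in Appendix~\ref{app-moat}.

\begin{lemma} \label{lem-mono}
Let $A$ and $A'$ be seed sets in $Y$ and $Y'$, and let $\varphi:Y\to Y'$ be 1-Lipschitz.
Suppose $\varphi$ sends each seed of $A$ to the location of a seed of $A'$ whose lifetime is at least as large.
Then $\varphi$ maps each moat of $A$ at time $r$ into a moat of $A'$ at time $r$.
\end{lemma}

\begin{lemma} \label{lem-super}
\textnormal{(1)} There is an $A$-route of duration $2\mu_A(x,y)$ from $x$ to $y$. \\
\textnormal{(2)} Let $H$ be a set of additional seeds with lifetimes at least $r$, and let $v\in H$.
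If, for the seed set $A\cup H$, the moat of $v$ at time $r$ contains another seed of $H$, then $\mu_A(v,w)\leq r$ for some $w\in H\setminus\{v\}$.
\end{lemma}

A sample gives two processes whose seeds are its terminals.
In the \textit{long process}, $v$ has lifetime $L_v$; in the \textit{short process}, it has lifetime $L_v/2$.
The \textit{leader} of a moat is its highest terminal, so a moat is active exactly when the lifetime of its leader has not ended.
The \textit{leading time} of $v$ is the smaller of its lifetime and the first time at which it shares a moat with a higher terminal.
The number of active moats at time $r$ is the number of leading times greater than $r$.

\section{Bounding the cost of a sample}
Throughout this section, we fix a sample $S$.
A \textit{long moat} means a moat of the long process of $S$ in $X$, and $\ell(v)$ denotes the leading time of $v$ in that process.

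\subsection{The purchase}
A moat crosses a stopped moat instantly, whereas a rented path has to pay for the crossing.
Our purchase compensates for this difference.

\begin{lemma} \label{lem-buy}
One can construct a purchase $F=F_S$ with $|F|\leq2\sum_v\ell(v)$, where $v$ ranges over the terminals of $S$, that has the following properties.
Let $w$ be a terminal of $S$, and let $z$ be in the long moat of $w$ at a time $r\leq L_w$. \\
\textnormal{(1)} $\dist_F(z,w)\leq r$. \\
\textnormal{(2)} If $z$ is a terminal of $S$ and $r\leq L_z$, then $\dist_F(z,w)=0$.
\end{lemma}
\pf
We start with $F=\emptyset$ and follow the long process.
The invariant is that, at time $r$, every point of a moat with leader $v$ is within $\dist_F$-distance $\min\{r,L_v\}$ of $v$.
Expansion preserves it.

When moats touch at time $r$, we merge them two at a time.
Let $v$ be the lower leader and $v'$ the higher one, and set $\rho=\min\{r,L_v\}$ and $\rho'=\min\{r,L_{v'}\}\geq\rho$.
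A common point of the two moats shows that $\dist_F(v,v')\leq\rho+\rho'$.
Take a $\dist_F$-shortest $v$--$v'$ path, and add to $F$ a length $2\rho$ of its unbought part, or the whole part if it is shorter.
Now $\dist_F(v,v')\leq\rho'-\rho$.
Every point of the merged moat is therefore within $\rho'$ of $v'$, which restores the invariant.
Since $\rho=\ell(v)$ and $v$ is never a leader again, the bound on $|F|$ follows.

If $r\leq L_v$, then $\rho=\rho'$, and the step makes $\dist_F(v,v')=0$.
By induction on the merges, a terminal $w$ is at $\dist_F$-distance 0 from the leader of its moat at every time $r\leq L_w$.
This proves (2), and together with the invariant it proves (1).
\done

\subsection{The rent estimate}
For an index $i$, which may or may not belong to $S$, let $\mu_i=\mu_A$, where $A$ is the seed set of the short process of $S_{<i}$.
For $v\in\{s_i,t_i\}$, define
\[
\xi(v)=\min\{\mu_i(v,w): w \text{ is the other terminal of pair } i \text{ or a terminal of } S_{>i}\}.
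\]
The \textit{rent estimate} of pair $i$ is
\begin{equation} \label{eq-g}
g_i(S)=\min\{L_i,\ 2\xi(s_i)+2\xi(t_i)\}.
\end{equation}
It does not depend on whether $i\in S$.
To show that it bounds the rent, we need the following observation about routes.

\begin{lemma} \label{lem-route}
Let $A$ be the seed set of the short process of a subset of $S$, and suppose there is an $A$-route of duration $2m$ from $x$ to $y$.
Then some $\omega\in[0,2m]$ satisfies the following. \\
\textnormal{(1)} $\dist_F(x,y)\leq4m-\omega$. \\
\textnormal{(2)} If $x$ is in the long moat of a terminal $w$ of $S$ at time $a$, and $a+2m\leq L_w$, then $y$ is in the long moat of $w$ at time $\max\{2m,a+\omega\}$.
\end{lemma}
\pf
For a terminal $u$ of $S$, let $B_u$ be its long moat at time $L_u$.
For $z\in B_u$, let $\theta_u(z)$ be the first time at which $z$ is in the long moat of $u$; for $z\notin B_u$, set $\theta_u(z)=L_u$.
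By (M2), $\theta_u$ is 1-Lipschitz.
By Lemma~\ref{lem-buy}, $\dist_F(z,u)\leq\theta_u(z)$ for $z\in B_u$.
By (M1), if $B_{u'}$ meets $B_u$ and $L_{u'}\leq L_u$, then $B_{u'}\subseteq B_u$.

Consider a jump at clock $p$, and let $J$ be the moat of $A$ at time $\min\{p,2m-p\}$ containing it.
We call the leader $u$ of $J$ the \textit{owner} of the jump.
Nothing inside $J$ is active after time $L_u/2$, so $J$ is already a moat at time $\min\{p,2m-p,L_u/2\}$.
By Lemma~\ref{lem-mono}, the jump lies in the long moat of $u$ at that time, and hence in $B_u$.
Associate with the jump the maximal subpath of the route that contains it and stays in $B_u$.
Any two such subpaths are nested or disjoint as parameter intervals, because the sets $B_u$ are nested or disjoint.
Call the maximal ones \textit{blocks}.
The blocks are disjoint and contain all the jumps.
We define $\omega$ as the clock time spent outside the blocks.

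Fix a block, running from a point $x_0$ at clock $p_0$ to a point $x_1$ at clock $p_1$, and let $u$ be the highest owner of its jumps.
By the nesting of the sets above, the block is a maximal subpath inside $B_u$.
Since $\theta_u$ is continuous, $\theta_u(x_0)=L_u$ unless the block begins the route, and $\theta_u(x_1)=L_u$ unless it ends the route.

A jump of this block at clock $p$ lies in a long moat at some time $\rho\leq\min\{p,2m-p,L_u/2\}$.
If that moat contains $u$, then $\theta_u\leq\rho$ on the jump, and we call the jump \textit{deep}.
Otherwise, all points of that moat join the moat of $u$ simultaneously, so $\theta_u$ is constant on the jump.
A jump owned by $u$ is deep.
Let $\sigma_0\leq\sigma_1$ be the clocks of the first and last deep jumps of the block.
Outside deep jumps, $\theta_u$ changes no faster than the clock, so
\begin{align}
\theta_u(x_0)&\leq(\sigma_0-p_0)+\min\{\sigma_0,\,2m-\sigma_0,\,L_u/2\}, \label{eq-in}\\
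\theta_u(x_1)&\leq(p_1-\sigma_1)+\min\{\sigma_1,\,2m-\sigma_1,\,L_u/2\}. \label{eq-out}
\end{align}

We claim that $\theta_u(x_0)\leq2(\sigma_0-p_0)$.
If the block begins the route, then $p_0=0$, and the claim follows from \eqref{eq-in}.
Otherwise $\theta_u(x_0)=L_u$, and \eqref{eq-in} gives $L_u/2\leq\sigma_0-p_0$, which is the claim.
Symmetrically, $\theta_u(x_1)\leq2(p_1-\sigma_1)$.
Going through $u$, we obtain $\dist_F(x_0,x_1)\leq2(p_1-p_0)$.
Outside the blocks the route only walks, so
\[
\dist_F(x,y)\leq\omega+2(2m-\omega)=4m-\omega,
\]
which proves (1).

For (2), we first show that $x_0$ and $x_1$ share a long moat at time $p_1$.
Inequality~\eqref{eq-out} gives $\theta_u(x_1)\leq p_1$.
If the block does not end the route, then $\theta_u(x_0)\leq L_u=\theta_u(x_1)\leq p_1$.
If it does, then \eqref{eq-in} gives $\theta_u(x_0)\leq2m=p_1$.
In both cases, $x_0$ and $x_1$ are in the long moat of $u$ at time $p_1$.

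Now follow the route, and let $\omega(p)$ be the clock time spent outside the blocks up to clock $p$.
We maintain that, outside the blocks and at their endpoints, the point reached at clock $p$ is in the long moat of $w$ at time $\max\{p,a+\omega(p)\}$.
This holds at $x$.
Outside the blocks it is preserved by (M2), since all these times are at most $a+2m\leq L_w$.
Across a block it is preserved by the previous paragraph and (M1).
At $y$, it is the assertion of (2).
\done

\noindent
Informally, a route that spends much of its time in blocks may be expensive to rent, but a higher moat can then follow it quickly.
The second case of the next proof balances these two effects.

\begin{lemma} \label{lem-rent}
For every $i$, we have $\dist_F(s_i,t_i)\leq g_i(S)$.
If $i\in S$, then $\dist_F(s_i,t_i)=0$.
\end{lemma}
\pf
If $i\in S$, then $s_i$ and $t_i$ share a long moat at time $L_i$ by (M2), and Lemma~\ref{lem-buy}(2) applies.
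For the first statement, write $s=s_i$, $t=t_i$, and $m=\mu_i(s,t)$.
Since $\dist_F(s,t)\leq L_i$, we may assume that $2\xi(s)+2\xi(t)<L_i$.

If $\xi(v)<m$ for some $v\in\{s,t\}$, then $\xi(v)=\mu_i(w_v,v)$ for a terminal $w_v$ of $S_{>i}$, and $L_{w_v}\geq L_i$.
Apply Lemma~\ref{lem-route}(2), with $a=0$, to the route from $w_v$ to $v$ given by Lemma~\ref{lem-super}(1).
It shows that $v$ is in the long moat of $w_v$ at time $2\xi(v)$.
Let $\omega$ be the number given by Lemma~\ref{lem-route} for a route of duration $2m$ from $s$ to $t$.
Up to symmetry, there are three cases.

First, suppose $\xi(s)=\xi(t)=m$.
Then Lemma~\ref{lem-route}(1) gives $\dist_F(s,t)\leq4m=g_i(S)$.

Second, suppose $\xi(s)<m=\xi(t)$.
Set $a=2\xi(s)$, so that $g_i(S)=a+2m<L_{w_s}$.
By Lemma~\ref{lem-route}(2), $t$ is in the long moat of $w_s$ at time $\max\{2m,a+\omega\}$.
Going through $w_s$ and using Lemma~\ref{lem-buy}(1), we get
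\[
\dist_F(s,t)\leq\max\{a+2m,\ 2a+\omega\}.
\]
If the first term is the larger, we are done.
Otherwise, averaging the bound $2a+\omega$ with the bound $4m-\omega$ of Lemma~\ref{lem-route}(1) gives $a+2m$.

Third, suppose $\xi(s),\xi(t)<m$.
Set $a=2\xi(s)$, $a'=2\xi(t)$, and $r=(a+a'+L_i)/2$.
Then $\max\{a,a'\}\leq r<L_i$.
A shortest $s$--$t$ path contains a point at distance $r-a$ from $s$ and $r-a'$ from $t$.
By (M2), this point is in the long moats of both $w_s$ and $w_t$ at time $r$.
Lemma~\ref{lem-buy} now gives $\dist_F(w_s,w_t)=0$, and hence $\dist_F(s,t)\leq a+a'=g_i(S)$.
\done

\subsection{Reduction to the real line}
It remains to bound
\[
\Psi(S)=|F_S|+\sum_{i\in S}g_i(S).
\]
We first consider terminals on a line.
Let $I$ be a nonempty sample, and place its terminals arbitrarily in an interval $[0,q]$ of the real line.
They keep their order from low to high and their values $L_v$ from $G$.
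Let $\bar\ell(v)$, $\bar\xi(v)$, and $\bar g_i$ be the analogues of $\ell(v)$, $\xi(v)$, and $g_i(S)$, with $I$ in place of $S$ and the line in place of $X$.

\begin{lemma} \label{lem-line}
Let $L=\max_{i\in I}L_i$.
Then $2\sum_v\bar\ell(v)\leq q+2L$ and $\sum_{i\in I}\bar g_i\leq q+L/2$.
\end{lemma}
\pf
On the line, each active moat gains length at rate 2.
Twice the sum of the leading times is therefore the length eventually covered.
At time $r$, the covered set lies in $[-r,q+r]$, and the long process stops at time $L$.
This proves the first inequality.
Writing $\lambda(v)$ for the leading time of $v$ in the short process of $I$ on the line, the same argument gives
\begin{equation} \label{eq-short}
2\sum_v\lambda(v)\leq q+L.
\end{equation}

Let $i\in I$ and $v\in\{s_i,t_i\}$.
Apply Lemma~\ref{lem-super}(2) to this short process, with $A$ the terminals of $I_{<i}$ and $H$ the remaining terminals of $I$.
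Before time $\min\{L_i/2,\bar\xi(v)\}$, the moat of $v$ contains no other terminal of $H$, so $v$ is its leader.
Hence $\lambda(v)\geq\min\{L_i/2,\bar\xi(v)\}$, and \eqref{eq-g} yields
\[
\bar g_i\leq2\lambda(s_i)+2\lambda(t_i).
\]

For the highest pair $j$ of $I$, we can save $L/2$.
Here $\bar\xi(s_j)$ and $\bar\xi(t_j)$ have a common value $m$, and $\lambda(t_j)=L/2$.
Thus
\[
\bar g_j=\min\{L,4m\}\leq L/2+\min\{L,2m\}\leq2\lambda(s_j)+2\lambda(t_j)-L/2.
\]
Summing over $I$ and using \eqref{eq-short} proves the second inequality.
\done

\noindent
Each tree of a Steiner forest can be unrolled onto a line.
Doing so only delays the merging of moats, which lets us transfer the bounds.

\begin{lemma} \label{lem-psi}
$\Psi(S)\leq4.5\cdot\SF(S)$.
\end{lemma}
\pf
Let $T$ be a tree of an optimal Steiner forest for $S$, and let $I\subseteq S$ be the set of pairs it connects.
Let $j=\max I$ and $L=L_j$.
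The $s_j$--$t_j$ path $P$ in $T$ has length at least $L$.
There is a walk from $s_j$ to $t_j$ that traverses $P$ once and every other edge of $T$ twice.
Its length is $q=2|T|-|P|\leq2|T|-L$.
Parametrize it by arc length as $\varphi:[0,q]\to X$, and extend $\varphi$ to the real line by making it constant on each side of $[0,q]$.
Place each terminal of $I$ at one of its preimages in $[0,q]$.

The map $\varphi$ is 1-Lipschitz and $I\subseteq S$.
By Lemma~\ref{lem-mono}, terminals that share a moat on the line also share one at the same time in the corresponding process in $X$.
Applied to the long processes, this gives $\ell(v)\leq\bar\ell(v)$.
Applied to the processes defining $\mu_i$, it gives $\xi(v)\leq\bar\xi(v)$, and so $g_i(S)\leq\bar g_i$.
By Lemma~\ref{lem-line},
\[
\sum_{i\in I}\bigl(2\ell(s_i)+2\ell(t_i)+g_i(S)\bigr)\leq2q+\frac{5L}{2}\leq4|T|+\frac{L}{2}\leq4.5\,|T|.
\]
We finish by summing over the trees and applying Lemma~\ref{lem-buy}.
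\done

\noindent
The purchase and the estimates are computable in polynomial time; see Appendix~\ref{app-time}.
We have therefore proved the following.

\begin{theorem} \label{thm-sample}
For every sample $S$, one can compute in polynomial time a purchase $F_S$ and numbers $g_1(S),\dots,g_k(S)$ such that $F_S$ connects every pair in $S$, $\dist_{F_S}(s_i,t_i)\leq g_i(S)$ for all $i$, and $\Psi(S)\leq4.5\cdot\SF(S)$.
Moreover, $g_i(S)$ does not depend on whether $i\in S$.
\end{theorem}

\section{Choosing the sample deterministically}
Set $\pi_i=\min\{1,d_i/M\}$.
In this section, a \textit{random sample} contains each $i$ independently with probability $\pi_i$.
Call a sample \textit{admissible} if it contains every $i$ with $\pi_i=1$.
For admissible $S$, we have $d_i=M\pi_i$ whenever $i\notin S$.
Lemma~\ref{lem-partial} and Theorem~\ref{thm-sample} then give a solution of cost at most
\begin{equation} \label{eq-cost}
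M\Bigl(|F_S|+\sum_{i=1}^k\pi_i\,g_i(S)\Bigr).
\end{equation}
Since $g_i(S)$ is independent of the event $i\in S$, the expectation of \eqref{eq-cost} for a random sample is $M\cdot\mathbb{E}[\Psi(S)]$.
Our goal is to recover a bound of this kind for one explicitly computed sample.

\subsection{The witness pair}
Fix $i$ and the set $S_{<i}$, so that the function $\mu_i$ is known.
For $v\in\{s_i,t_i\}$ and $j>i$, set $\nu(v,j)=\min\{\mu_i(v,s_j),\mu_i(v,t_j)\}$.
We write $j\prec_v j'$ if $(\nu(v,j),j)$ is lexicographically smaller than $(\nu(v,j'),j')$.

When $S_{>i}\neq\emptyset$, the \textit{witness pair} of $i$ is $\psi=(j,j')$, where $j$ is the least element of $S_{>i}$ under $\prec_{s_i}$ and $j'$ is the least under $\prec_{t_i}$.
When $S_{>i}=\emptyset$, we set $\psi=\bot$.
With $m=\mu_i(s_i,t_i)$, define
\[
\Lambda(j,j')=\min\bigl\{L_i,\ 2\min\{m,\nu(s_i,j)\}+2\min\{m,\nu(t_i,j')\}\bigr\},
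\qquad
\Lambda(\bot)=\min\{L_i,4m\}.
\]
Then $g_i(S)=\Lambda(\psi)$.
As in \cite{xlj}, we can group the samples by their witnesses.

\begin{lemma} \label{lem-wit}
Suppose $S_{<i}$ is fixed and the indices above $i$ belong to $S$ independently, with given rational probabilities in $[0,1]$.
Then $\mathbb{E}[g_i(S)]$ can be computed exactly in polynomial time.
\end{lemma}
\pf
For $j,j'>i$, the witness pair is $(j,j')$ exactly when both of the following hold. \\
(1) $S$ contains $j$ and $j'$. \\
(2) $S$ contains no $h>i$ with $h\prec_{s_i}j$ or $h\prec_{t_i}j'$. \\
If (2) excludes $j$ or $j'$, this event has probability 0.
Otherwise, its probability is the product of the inclusion probabilities of the distinct indices in (1) and the exclusion probabilities of the indices in (2).
Likewise, $\Pr[\psi=\bot]$ is the product of the exclusion probabilities of all indices above $i$.
It remains to add the $O(k^2)$ terms $\Pr[\psi]\cdot\Lambda(\psi)$.
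\done

\noindent
The lemma does not apply while $S_{<i}$ is still random, so it does not let us evaluate the expectation of \eqref{eq-cost}.
The next lemma uses a centered objective, for which this restriction is harmless.

\begin{lemma} \label{lem-center}
Given rational numbers $y_1,\dots,y_k$, one can compute in polynomial time an admissible sample $S$ with
\[
\sum_{i=1}^k\pi_i\bigl(g_i(S)-y_i\bigr)\leq\sum_{i\in S}\bigl(g_i(S)-y_i\bigr).
\]
\end{lemma}
\pf
For a random sample $S$, let $\chi_i$ be the indicator of $i\in S$, and define
\[
\Phi=\sum_{i=1}^k(\chi_i-\pi_i)\bigl(g_i(S)-y_i\bigr).
\]
Suppose $\chi_1,\dots,\chi_j$ have been fixed, where $0\leq j\leq k$.
For $i>j$, the variable $\chi_i$ has mean $\pi_i$ and is independent of $g_i(S)$, so the $i$-th term has conditional expectation 0.
For $i\leq j$, both $\chi_i$ and $S_{<i}$ are known.
Lemma~\ref{lem-wit} then gives the conditional expectation of the $i$-th term, with probability 0 or 1 assigned to each decided index.

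We can thus compute $\mathbb{E}[\Phi\mid\chi_1,\dots,\chi_j]$, and its value for $j=0$ is 0.
Fix $\chi_1,\dots,\chi_k$ in this order, each time choosing a value of positive probability that does not decrease the conditional expectation.
The resulting sample is admissible and satisfies $\Phi\geq0$.
\done

\subsection{A deterministic 4.5-approximation algorithm} \label{sec-alg}
We now explain how to choose the numbers $y_i$.
For an integer $Z\geq0$, let $K_Z$ be the polytope of all $(y_0,y_1,\dots,y_k)\geq0$ satisfying
\begin{align}
My_0+\sum_{i=1}^k d_iy_i&\leq4.5\,Z, \label{eq-budget}\\
y_0+\sum_{i\in S}y_i&\geq\Psi(S)\qquad\text{for every sample } S. \label{eq-cut}
\end{align}

\begin{lemma} \label{lem-feas}
If $Z\geq\OPT$, then $K_Z\neq\emptyset$.
\end{lemma}
\pf
In an optimal solution, let $b$ be the total length of the edges with $f_e\geq M$.
Let $b_i$ be the total length of the other edges on the path of pair $i$.
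Then $\OPT=Mb+\sum_i d_ib_i$, and $\SF(S)\leq b+\sum_{i\in S}b_i$ for every $S$.
By Lemma~\ref{lem-psi}, the point $4.5\cdot(b,b_1,\dots,b_k)$ lies in $K_Z$.
\done

\begin{lemma} \label{lem-round}
Given a rational point $y\geq0$ satisfying \eqref{eq-budget}, one can find in polynomial time either a violated inequality \eqref{eq-cut} or a solution of cost at most $4.5\,Z$.
\end{lemma}
\pf
Compute $S$ by Lemma~\ref{lem-center}.
If the inequality \eqref{eq-cut} for $S$ is violated, return it.
Otherwise,
\[
|F_S|+\sum_{i=1}^k\pi_i\,g_i(S)\ \leq\ \Psi(S)-\sum_{i\in S}y_i+\sum_{i=1}^k\pi_iy_i\ \leq\ y_0+\sum_{i=1}^k\pi_iy_i.
\]
Since $M\pi_i\leq d_i$ and $y_i\geq0$, the cost \eqref{eq-cost} is at most the left side of \eqref{eq-budget}.
\done

We use the ellipsoid method in the following form \cite[Theorem 6.4.1]{gls}.
Given a separation oracle for a rational polyhedron and a bound on the encoding lengths of its defining inequalities, the method finds a point of the polyhedron or declares it empty, in deterministic oracle-polynomial time.
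The inequalities of $K_Z$ have polynomial encoding length by Appendix~\ref{app-time}.

Run the method on $K_Z$.
At each query point, test nonnegativity and \eqref{eq-budget}, and if these hold, apply Lemma~\ref{lem-round}.
We stop as soon as that lemma returns a solution, which it must do at any point of $K_Z$.
Until then, every answer is a valid separating inequality.
So in polynomial time we either obtain a solution of cost at most $4.5\,Z$, or learn that $K_Z=\emptyset$.
In the latter case, $Z<\OPT$ by Lemma~\ref{lem-feas}.

Finally, we perform a binary search.
We maintain integers $Z_0<Z_1$ such that $Z_0<\OPT$ and a solution of cost at most $4.5\,Z_1$ is known.
Initially, $Z_0=0$ and $Z_1=\sum_i d_iL_i$, with every pair routed along a shortest path.
When $Z_1=Z_0+1$, we have $Z_1\leq\OPT$, because $\OPT$ is an integer.
This establishes our main result.

\begin{theorem} \label{thm-main}
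There is a deterministic polynomial-time $4.5$-approximation algorithm for the multicommodity rent-or-buy problem.
\end{theorem}

\appendix
\section{Comparing moat processes} \label{app-moat}

\noindent\textit{Proof of Lemma~\ref{lem-mono}.}
Continuous images of connected sets are connected, so it is enough to prove $\varphi(W_A(r))\subseteq W_{A'}(r)$.
This holds at time 0.
Suppose it holds at time $r$, and neither process has an event strictly between $r$ and $r+\varepsilon$.
An active moat $U$ of $A$ contains a seed of lifetime greater than $r$.
The moat $U'$ of $A'$ containing $\varphi(U)$ then contains such a seed too, and is active.
Since $\varphi$ maps the $\varepsilon$-neighborhood of $U$ into that of $U'$, the inclusion holds at time $r+\varepsilon$.
Induction over the events completes the proof.
\done

\noindent\textit{Proof of Lemma~\ref{lem-super}.}
The process up to time $r$ is unchanged if lifetimes of at least $r$ are made infinite.
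We may therefore assume that all seeds in $H$ have infinite lifetime.
For $h\in H$, let $R(h,r)$ be the moat of $h$ at time $r$ for the seed set $A\cup\{h\}$.
By Lemma~\ref{lem-mono}, $R(h,r)$ contains every moat of $A$ at time $r$ that it meets, and it lies in the moat of $h$ for the seed set $A\cup H$.
We claim that
\begin{equation} \label{eq-union}
W_{A\cup H}(r)=W_A(r)\cup\bigcup_{h\in H}R(h,r).
\end{equation}
Lemma~\ref{lem-mono} gives the inclusion $\supseteq$, and equality holds at time 0.

Suppose equality holds at time $r$, and let $U$ be a moat of $A\cup H$ at that time.
If $U$ contains no seed of $H$, it misses every $R(h,r)$.
It is then a moat of $A$ with the same seeds, and it grows in the same way in both processes.
Otherwise, $U$ is the union of the sets $R(h,r)$ with $h\in H\cap U$.
Indeed, a moat of $A$ meeting none of the sets $R(h,r)$ is a whole component of the right side of \eqref{eq-union}, and contains no seed of $H$.
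Each $R(h,r)$ expands at unit speed, so the expansion of $U$ also stays within the right side.
Equality thus persists through the next event of any of these processes, and \eqref{eq-union} follows by induction.

For (2), the moat of $v$ is a connected union of at least two of the closed sets $R(h,r)$.
Hence $R(v,r)$ meets $R(w,r)$ for some $w\neq v$, and Lemma~\ref{lem-mono} gives $\mu_A(v,w)\leq r$.

For (1), first take $H=\{x\}$.
By \eqref{eq-union}, up to and including the next event, $R(x,r+\varepsilon)$ consists of the $\varepsilon$-neighborhood of $R(x,r)$ and the moats of $A$ at time $r+\varepsilon$ that meet this neighborhood.
By induction, every point of $R(x,r)$ can be reached from $x$ by finitely many walks and jumps of total duration $r$, where a jump at clock $p$ stays in a moat of $A$ at time $p$.
Now take $H=\{x,y\}$ and $m=\mu_A(x,y)$.
As in the proof of (2), $R(x,m)$ and $R(y,m)$ have a common point.
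The path from $x$ to this point, followed by the reverse of the path from $y$ to it, is the required route.
\done

\section{Computing the purchase and the estimates} \label{app-time}
All seeds in $X$ are at vertices, so the uncovered part of the interior of an edge is always a single open segment or is empty.
Each event ends a lifetime or completes the covering of an edge.
A process therefore has $O(|E|+k)$ events.
The next event is found by scanning the lifetimes and the uncovered segments, each of which shrinks at rate 0, 1, or 2.
The lifetimes are half-integers or infinite, and each event introduces at most one further division by 2.
Consequently, all event times have polynomial encoding length, and the process can be simulated exactly in polynomial time.

Each value of $\mu_i$ requires one simulation.
The purchase $F_S$ requires one simulation and at most $2k-1$ shortest-path computations, for which it suffices to store the unbought length of every edge.
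These lengths change only by additions and subtractions of event times and other such lengths.
Hence $F_S$, $g_i(S)$, and $\Psi(S)$ are computable in polynomial time, with encoding lengths bounded by a polynomial independent of $S$.

\end{document}
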